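\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tabularx,hyperref}
\usepackage[top=95pt,bottom=80pt,left=85pt,right=85pt]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{Thm}{Main Theorem}
\newtheorem*{ThmB}{Theorem~\ref{blow}}
\newtheorem*{ThmC}{Theorem~\ref{conic}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Theorem}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Rmk}[Prop]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Threefolds with big tangent bundle]{Bigness of the tangent bundle of a threefold with Picard number two and nef anticanonical divisor}
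\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth projective threefolds $X$ with Picard number 2 and nef anticanonical divisor whose tangent bundle is big. They are those with $(-K_X)^3\ge 34$, together with three kinds of weak Fano threefolds, of degrees $32$, $32$ and $24$. This extends a theorem of Kim, Kim, and Lee on Fano threefolds. For blow-ups of smooth threefolds, and for conic bundles with non-empty discriminant, we need no assumption on $-K_X$. The main tool is a bound on the intersection numbers between total dual VMRTs and the curves which cover them.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over the complex numbers. The tangent bundle $T_X$ of a smooth projective variety $X$ is called big if the tautological class $\zeta$ on $\PP(T_X)$ is big.

A del Pezzo surface has big tangent bundle exactly when its degree is at least $5$ \cite{HLS}. Among Fano threefolds with Picard number one, the only examples are $\PP^3$, the quadric $Q$, and the quintic del Pezzo threefold $V_5$ \cite[Corollary~1.2]{HL}. Kim, Kim, and Lee \cite{KKL} proved that a Fano threefold $X$ with Picard number 2 has big tangent bundle if and only if $(-K_X)^3\ge 34$. Outside the Fano case, the problem has been studied for projective bundles over curves \cite{Kim}, for rational surfaces with nef anticanonical divisor \cite{KKL2}, and for blow-ups of ruled surfaces \cite{KK}.

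We extend the main theorem of \cite{KKL} from ample to nef anticanonical divisors. This includes all weak Fano threefolds with Picard number 2. The result is summarized in Table~\ref{table}.

\begin{Thm}
Let $X$ be a smooth projective threefold with Picard number 2 such that $-K_X$ is nef. Then $T_X$ is big if and only if either $(-K_X)^3\ge 34$ or $X$ is one of the following.
\begin{itemize}
\item[(a)] The blow-up of $V_5$ at a point. Here $(-K_X)^3=32$.
\item[(b)] $\PP(E)$, where $E$ is a stable bundle of rank 2 on $\PP^2$ with $c_1=-1$ and $c_2=3$. Here $(-K_X)^3=32$.
\item[(c)] $\PP(E_0)$, where $E_0$ is the Schwarzenberger bundle defined as the cokernel of the map $\Oo_{\PP^2}\to\Sym^2(T_{\PP^2}(-1))$ given by a nondegenerate quadratic form. Here $(-K_X)^3=24$.
\end{itemize}
\end{Thm}

The threefolds in (a) and (b) occur among the almost del Pezzo threefolds of \cite{JP}. The one in (c) is the usual resolution of the secant variety of the rational normal quartic. There are Fano threefolds with Picard number 2 of degrees $32$ and $24$. So, in contrast with the Fano case, the degree does not determine bigness.

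For two types of extremal contractions we remove the assumption on $-K_X$ altogether. The first theorem extends \cite[Theorem~4.3]{KKL}, which treats curves in $\PP^3$ with finitely many quadrisecant lines. The second is proved in \cite{KKL} for Fano threefolds.

\begin{ThmB}
Let $X$ be the blow-up of a smooth projective threefold $Z$ with Picard number one along a point or a smooth irreducible curve $\Gamma$. Then $T_X$ is big if and only if one of the following holds.
\begin{itemize}
\item $Z=\PP^3$ and $\Gamma$ is a point, a plane curve, or a twisted cubic.
\item $Z=Q$ and $\Gamma$ is a point or a curve of degree at most $3$.
\item $Z=V_5$ and $\Gamma$ is a point or a line.
\end{itemize}
\end{ThmB}

\begin{ThmC}
If a smooth projective threefold $X$ with Picard number 2 is a conic bundle with non-empty discriminant, then $T_X$ is not big.
\end{ThmC}

For the other types of contractions, we do not classify the threefolds with big $T_X$ whose anticanonical divisor is not nef. Without nefness, a lower bound on the degree is neither necessary nor sufficient for bigness (Remark~\ref{sharp}).

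\medskip

As in \cite{HLS,KKL}, we work with total dual VMRTs. Their classes are hard to compute when $X$ is not Fano, because rational curves degenerate badly. We mostly avoid this computation by using the contact structure of $\PP(T_X)$. If $T_X$ is big, then there are at most $\rho(X)$ divisorial total dual VMRTs, and their intersection numbers with minimal sections satisfy inequalities like those for a Cartan matrix of finite type. In most cases it is then enough to find three families of rational curves, or to estimate one intersection number. We use Mori's classification of extremal contractions \cite{Mor}, but not the lists of weak Fano threefolds in \cite{JPR}.

Section 2 contains the general criteria. Sections 3, 4, and 5 treat blow-ups, conic bundles, and del Pezzo fibrations. Section 6 treats contractions to singular points and completes the proof.

\begin{table}[ht]\footnotesize\centering
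\begin{tabularx}{\textwidth}{l|X|l|c}
\hline
Contraction & Threefolds with big $T_X$ & $(-K_X)^3$ & See\\ \hline
blow-up of a curve & $\PP^3$ along a plane curve of degree $\le4$ & $54,46,40,36$ & \ref{blow}\\
 & $\PP^3$ along a twisted cubic & $38$ & \\
 & $Q$ along a curve of degree $\le 3$ & $46,40,34$ & \\
 & $V_5$ along a line & $34$ & \\ \hline
blow-up of a smooth point & $\PP^3$, $Q$, $V_5$ at any point & $56,46,32$ & \ref{blow}\\ \hline
singular conic bundle & none & & \ref{conic}\\ \hline
$\PP^1$-bundle & $\PP(E)$ over $\PP^2$ with $c_1\in\{0,-1\}$, $c_2\le2$ & $\ge38$ & \ref{bundle}\\
 & cases (b) and (c) & $32,24$ & \\ \hline
del Pezzo fibration & $\PP^2$-bundles over $\PP^1$ & $54$ & \ref{dP}\\
 & quadric fibrations over $\PP^1$ with two singular fibers & $40$ & \\ \hline
blow-up of a singular point & those of degree at least $34$ & $\ge34$ & \ref{sing}\\ \hline
\end{tabularx}
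\vspace{0.5em}
\caption{Threefolds with Picard number 2, nef $-K_X$, and big $T_X$.}\label{table}
\end{table}

\section{Null Divisors and their Intersection Numbers}

Let $X$ be a smooth projective threefold. We write $H=-K_X$, and the \emph{degree} of a curve on $X$ means its $H$-degree. A point of $\Pi:\PP(T_X)\to X$ is a nonzero covector up to scale, and we regard sections of $\Sym^mT_X$ as functions on the cotangent bundle. We usually omit pull-backs of divisors from the notation.

By \cite[Lemma~2.3]{HLS}, $T_X$ is big if $H^0(\Sym^mT_X(-A))\ne0$ for some $m>0$ and some big divisor $A$. Conversely, if $T_X$ is big, then such an $m$ exists for every divisor $A$. Hence bigness is invariant under flops. By Miyaoka's generic semipositivity theorem \cite{Miy}, it implies that $X$ is uniruled.

Let $\theta\in H^0(\Omega_{\PP(T_X)}\otimes\zeta)$ be the contact form. A \emph{null curve} is a morphism $\gamma:C\to\PP(T_X)$ from a smooth projective curve such that $\Pi\circ\gamma$ is an immersion, $\gamma^*\theta=0$, and $\zeta.\gamma\le0$. A \emph{null divisor} is a prime divisor dominated by a family of null curves.

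\begin{Lem}\label{contact}
Let $\Dd$ be a null divisor, and let $\gamma$ be a general member, of genus $g$, of a dominating family of null curves.
\begin{itemize}
\item[(1)] We have $\zeta.\gamma=0$, and $\gamma$ is tangent to the rank one foliation on $\Dd$ defined by the kernel of $\theta\wedge d\theta$. In particular, $\Dd$ determines the images of these curves.
\item[(2)] We have $\Dd.\gamma\ge 2g-2$. If equality holds, then $\Dd$ is smooth along $\gamma$.
\item[(3)] Let $(\Dd',\gamma')$ be another such pair with $\Dd'\neq\Dd$. If $\Dd'.\gamma>0$, then $\Dd.\gamma'>0$.
\end{itemize}
\end{Lem}

\begin{proof}
After cutting down the parameter space, we have a smooth proper family $q:\Uu\to\Kk$ over a smooth threefold and a dominant morphism $\epsilon:\Uu\to\Dd$. The form $\theta\wedge d\theta$ does not vanish identically on a hypersurface of a contact fivefold. Thus $\epsilon^*\theta$ is a nonzero section of $q^*\Omega_\Kk\otimes\epsilon^*\zeta$. Since $\zeta.\gamma\le0$, the bundle $\epsilon^*\zeta$ is trivial on a general fiber. After shrinking $\Kk$, we can write $\epsilon^*\theta=q^*\theta_\Kk$, where $\theta_\Kk\wedge d\theta_\Kk$ vanishes nowhere. So the kernel of $\epsilon^*(\theta\wedge d\theta)$ is $T_{\Uu/\Kk}$, which proves (1).

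It follows that $\ker d\epsilon\subseteq T_{\Uu/\Kk}$. As the fibers are immersed, $\epsilon$ is an immersion into $\PP(T_X)$. Its normal bundle $N$ has degree $2g-2$ on the fibers, because $K_{\PP(T_X)}=-3\zeta$. The differential of the equation of $\Dd$ is a nonzero map $N\to\epsilon^*\Oo(\Dd)$ vanishing over the singular locus of $\Dd$. This proves (2).

If $\Dd'.\gamma>0$, then a component of $\epsilon^{-1}(\Dd')$ dominates $\Kk$. Its image is a threefold $Z\subseteq\Dd\cap\Dd'$ on which $\theta\wedge d\theta\ne0$. Consider a divisor over $Z$ in the normalization of $\Dd'$. At its general point, the foliation defined by $\theta\wedge d\theta$ is regular and transversal to it. So the leaves meeting this divisor fill an open set. By (1), a general $\gamma'$ meets $\Dd$, which proves (3).
\end{proof}

The next proposition refines \cite[Lemma~2.2]{KKL}. It is modeled on exceptional families of divisors \cite{Bou} and on the Dynkin diagrams of symplectic contractions \cite{Wie}. Forms of the bound $\Dd.\gamma\ge-2$ appear in \cite{HL} and \cite[Proposition~4.2]{KKL}.

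\begin{Prop}\label{cartan}
Assume that $T_X$ is big. Let $\Dd_1,\ldots,\Dd_r$ be distinct null divisors with general null curves $\gamma_1,\ldots,\gamma_r$.
\begin{itemize}
\item[(1)] Each $\gamma_i$ is rational, and $\Dd_i.\gamma_i\in\{-1,-2\}$.
\item[(2)] For $i\ne j$, we have $\Dd_i.\gamma_j\le3$. If $\Dd_j.\gamma_i$ is even, then $\Dd_i.\gamma_j\le1$.
\item[(3)] The classes $\Pi_*\gamma_i\in N_1(X)$ are linearly independent. In particular, $r\le\rho(X)$.
\end{itemize}
\end{Prop}

\begin{proof}
For an ample divisor $A$ on $X$, write $m\zeta-A\sim\sum a_i\Dd_i+N$, where $a_i\ge0$ and $N$ is effective and contains no $\Dd_i$. Intersecting with $\gamma_j$ gives
\[
-a_j\,\Dd_j.\gamma_j>\sum_{i\ne j}a_i\,\Dd_i.\gamma_j,
\]
and every term on the right is nonnegative. With Lemma~\ref{contact}(2), this gives (1). Multiplying two of these inequalities gives $(\Dd_i.\gamma_j)(\Dd_j.\gamma_i)<4$, so (2) follows from Lemma~\ref{contact}(3). Finally, the matrix $(a_i\Dd_i.\gamma_j)$ is strictly diagonally dominant, hence invertible. If $\Dd_i\sim k_i\zeta+\Pi^*B_i$, then $\Dd_i.\gamma_j=B_i.\Pi_*\gamma_j$, and (3) follows.
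\end{proof}

By a \emph{covering family} we mean an irreducible component of the space of rational curves whose members dominate $X$. Its dimension equals the degree of its members, which is at least $2$. If the degree is $2$ or $3$, then a general member $\ell$ is immersed, with normal bundle $\Oo^{\oplus2}$ or $\Oo(1)\oplus\Oo$ (see \cite{Kol}). The trivial quotients of the normal bundle define the \emph{minimal sections} over $\ell$. They are null curves, and the closure of their union is the \emph{total dual VMRT}. Its general fiber is projectively dual to the variety of tangent directions of the family \cite[Proposition~2.1]{KKL}. For a divisor $\Dd$ on $\PP(T_X)$, we write $\Dd.\ell$ for its degree on a minimal section.

\begin{Lem}[cf. \cite{Ara}]\label{divisor}
The total dual VMRT of a covering family of degree $2$ is a null divisor. The same holds in degree $3$, unless some surface in $X$ contains a two-dimensional family of members.
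\end{Lem}

\begin{proof}
In degree $2$, the general fiber is a finite union of lines. In degree $3$, the minimal sections form a family $q:\Uu\to\Kk$ over a threefold, with $\epsilon:\Uu\to\PP(T_X)$ and $\epsilon^*\theta=q^*\theta_\Kk\neq0$ as before. If $\theta_\Kk\wedge d\theta_\Kk\ne0$, then $\epsilon$ is generically an immersion, and we are done.

Otherwise, let $\Lambda$ be a general local leaf of $\theta_\Kk$. The map $q^{-1}(\Lambda)\to X$ has rank $2$, since the covector $\epsilon(u)$ annihilates the image of its differential at $u$. So the curves of $\Lambda$ sweep out a germ of a surface, and a one-parameter subfamily passes through a given point $x$ of it. Hence this germ lies in the algebraic surface swept out by the members through $x$.
\end{proof}

By Lemma~\ref{contact}(1), distinct covering families give distinct null divisors.

\section{Blow-Ups of Smooth Threefolds}

\begin{Theorem}\label{blow}
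Let $X$ be the blow-up of a smooth projective threefold $Z$ with $\rho(Z)=1$ along a point or a smooth irreducible curve $\Gamma$. Then $T_X$ is big if and only if $(Z,\Gamma)$ is in the list given in the introduction.
\end{Theorem}

\begin{proof}
If $T_X$ is big, then so is $T_Z$ \cite[Lemma~3.2]{KKL}. Then $Z$ is Fano, so it is $\PP^3$, $Q$, or $V_5$ by \cite{HL}. Let $A$ be the hyperplane class of $Z$ and $D$ the exceptional divisor. If $\Gamma$ is a curve, let $d=A.\Gamma$ and let $g$ be its genus.

\smallskip
\noindent\underline{The listed cases.} Plane curves in $\PP^3$ are treated in \cite[Remark~3.5]{KKL}. The other listed threefolds are Fano of degree at least $34$, except for the blow-up of $V_5$ at a point.

In that case, projection from the embedded tangent space is a map $X\dashrightarrow\PP^2$ given by three sections of $A-2D$. It is dominant, since all hyperplane sections of $V_5$ are irreducible. Its Jacobian is a nonzero section of $\Omega_X^2(3A-6D)=T_X(A-4D)$. By \cite[Theorem~5.4]{HLS}, $\Sym^3T_{V_5}(-A)$ has a nonzero section, and this gives one of $\Sym^3T_X(-A+3D)$. Therefore
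\[
2(\zeta+A-4D)+3(3\zeta-A+3D)=11\zeta-(A-D)
\]
is effective. As $A-D$ is big, $T_X$ is big.

\smallskip
\noindent\underline{Other curves in $\PP^3$.} Here $\Gamma$ is nondegenerate and $d\ge4$. If $(d,g)=(4,0)$, then $X$ is Fano of degree $30$, and \cite{KKL} applies. Otherwise $d+g\ge5$. By \cite[Proposition~4.2]{KKL}, which has no hypothesis on quadrisecants, the lines meeting $\Gamma$ give a null divisor
\[
\Dd\sim k\zeta-kA+bD,\qquad k=2d+2g-2,\quad b\ge k-2.
\]
The secant lines $\ell$ form a covering family of degree $2$, and $\Dd.\ell=2b-k\ge k-4\ge4$. By Proposition~\ref{cartan}(2), $T_X$ is not big.

\smallskip
\noindent\underline{Other curves in $V_5$.} If $\Gamma$ is a conic, then $X$ is Fano of degree $30$. So assume $d\ge3$. We use the three families considered in \cite[Remark~2.7]{KKL} for an elliptic quintic. Every point of $V_5$ lies on finitely many lines \cite{FN}, and any two points lie on a possibly singular conic (see \cite[Remark~2.7]{KKL}). No surface in $V_5$ contains a two-dimensional family of smooth conics. Indeed, they would have positive self-intersection on a resolution, so the surface would have degree at most $4$ by the Hodge index theorem. But its degree is divisible by $5$.

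We claim that a conic through two general points of $\Gamma$ is smooth. The line joining the two points is not in $V_5$, by the finiteness above. So if the claim fails, there are one-parameter families $\Lambda,\Lambda'$ of lines such that every line of $\Lambda$ meets every line of $\Lambda'$. The surface swept out by $\Lambda'$ then lies in the span of two lines of $\Lambda$. It has degree at most $2$, as $V_5$ is cut out by quadrics. This is impossible.

Hence the conics meeting $\Gamma$ twice form a two-dimensional family which dominates $V_5$. On $X$ they give a covering family of degree $2$. The lines disjoint from $\Gamma$ give another one, and the conics meeting $\Gamma$ once give a covering family of degree $3$. Lemma~\ref{divisor} yields three null divisors, so $T_X$ is not big by Proposition~\ref{cartan}(3).

\smallskip
\noindent\underline{Other curves in $Q$.} Here $d\ge4$. The lines $\ell$ meeting $\Gamma$ form a covering family of degree $2$. We show that its null divisor has class
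\begin{equation}\label{Qclass}
\Dd\sim d\zeta+(d-4)D.
\end{equation}
Then $\Dd.\ell\ge0$, and $T_X$ is not big by Proposition~\ref{cartan}(1).

A covector $\xi$ at $z\in Q$ determines a plane in the tangent hyperplane at $z$. The Pl\"ucker coordinates of this plane are vector fields on $Q$, so the Chow form of $\Gamma$ gives a section $\sigma$ of $\Sym^dT_Q$. Choose a stereographic chart $\CC^3\subset Q$ whose origin is a general point of $\Gamma$, and which contains the finitely many points of $\Gamma$ in the tangent hyperplane there. The tangent hyperplane section at $z$ is $\{y: q(y-z)=0\}$, where $q(y)=\langle y,y\rangle$ is a nondegenerate quadratic form. Up to a unit,
\[
\sigma(z,\xi)=\prod_{i=1}^d\xi(y_i-z),
\]
where $y_1,\ldots,y_d$ are the points of $\Gamma$ in this section. Thus $\sigma$ defines $\Dd$ over $X\setminus D$, and we must show that it has order $4-d$ along $D$.

Parametrize $\Gamma$ by $y(s)=su_1+s^2u_2+\cdots$, with $u_1,u_2$ independent. The order along $D$ is computed on the arc
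\[
z=\varepsilon v,\qquad \xi=\varepsilon^{-1}\xi_0+\xi_1,
\]
where $v$ and $\xi_1$ are general and $\xi_0\ne0$ annihilates $u_1$ and $v$. By Kaji's theorem \cite{Kaj}, a general tangent line of a smooth non-planar curve does not meet the curve again. So each $y_i$ which does not tend to the origin contributes order $-1$. The other points are the $y(s)$ with $s$ small and $q(y(s)-\varepsilon v)=0$. The corresponding factor is
\[
\varepsilon^{-1}s^2\,\xi_0(u_2)+\xi_1(su_1-\varepsilon v)+\text{higher order terms}.
\]

If $q(u_1)\ne0$, there are two such roots $s$, both of order $1$ in $\varepsilon$, and each factor has order $1$. The total is $2-(d-2)$. If $q(u_1)=0$, then $q(y'(s))$ vanishes identically, which gives $q(y(s))=-\frac13q(u_2)s^4+\cdots$ with $q(u_2)\ne0$. The Newton polygon of the equation has vertices given by $s^4$, $\varepsilon s$, and $\varepsilon^2$. So there is one root of order $1$, contributing $1$, and there are three roots of order $\frac13$, contributing $-\frac13$ each. The total is $-(d-4)$. This proves \eqref{Qclass}.
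\end{proof}

\begin{Rmk}\label{blowdeg}
All threefolds in the list have $H^3\ge34$, except for the blow-up of $V_5$ at a point. For plane curves, $H^3=d^2-11d+64$.

Conversely, a blow-up as in Theorem~\ref{blow} with $H$ nef and $H^3\ge34$ is in the list. For a point, this follows from $H^3=(-K_Z)^3-8$. For a curve, let $r$ be the index of $Z$. Then
\[
H^2.D=rd+2-2g\ge0,\qquad H^3=(-K_Z)^3-rd-H^2.D.
\]
So $Z$ is $\PP^3$, $Q$, or $V_5$, with $d\le7$, $6$, or $3$ respectively. Castelnuovo's bound $g\le(d-2)^2/4$ for non-planar curves now gives $H^3\le32$ for every curve outside the list.
\end{Rmk}

\section{Conic Bundles}

In this section, $\pi:X\to S$ is a conic bundle with $\rho(X)=2$, with discriminant $\Delta$ and general fiber $\ell_0$. The fibers give the null divisor
\[
\Dd_0\sim\zeta+K_{X/S}
\]
by \cite[Corollary~2.13]{HLS}. If $\Delta\ne\emptyset$, then $\ell_0$ is numerically twice a component of a singular fiber, so every divisor has even degree on $\ell_0$. If $S=\PP^2$, we write $h=\pi^*\Oo(1)$ and $X_L=\pi^{-1}(L)$ for a line $L$.

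\begin{Lem}\label{base}
If $T_X$ is big and $S\ne\PP^2$, then $H$ is not nef and $\Delta=\emptyset$.
\end{Lem}

\begin{proof}
As $\rho(S)=1$, the surface $S$ is not uniruled and $K_S$ is nef. Outside codimension $2$, $T_X$ is an extension of $\pi^*T_S$ by $\Oo(-K_{X/S})$. So for $A$ ample, some $\pi^*\Sym^jT_S\otimes\Oo(-iK_{X/S}-A)$ has a nonzero section. Let $C$ be the generic member of a sufficiently ample linear system on $S$, and let $Y=\pi^{-1}(C)$. Since $\Omega_S|_C$ is nef \cite{Miy}, $-iK_{Y/C}-A$ is pseudoeffective. Thus $-K_{Y/C}$ is big. Its square is $-\delta\le0$, where $\delta=\Delta.C$. So $-K_{Y/C}=(H+\pi^*K_S)|_Y$ is not nef, and neither is $H$.

Suppose that $\Delta\ne\emptyset$. Over the function field of the linear system, $\Pic X\to\Pic Y$ is surjective. So every prime divisor on $Y$ has class $B\equiv-aK_{Y/C}+b\ell_0$ with $a\in\ZZ_{\ge0}$. By bigness, some $B$ has $b<0$, and hence $a\ge1$. Then
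\[
(K_{Y/C}+B).B=-a(a-1)\delta+2b(2a-1)<0,
\]
which contradicts the Hurwitz formula for $B\to C$.
\end{proof}

\subsection{Non-empty discriminant}

\begin{Theorem}\label{conic}
If $\Delta\ne\emptyset$, then $T_X$ is not big.
\end{Theorem}

\begin{proof}
Suppose that $T_X$ is big. By Lemma~\ref{base}, $S=\PP^2$. Then $d=\deg\Delta\ge3$ \cite[Corollary~3.9.1]{Pro}. For a very general line $L$, the surface $X_L$ is smooth and has $d$ singular fibers.

Let $\sigma\subset X_L$ be a section with $\sigma^2<0$. It deforms with $L$. If its deformations swept out only a surface, then the preimage of $L$ in that surface would be irreducible by Bertini's theorem. The surface would then have degree $1$ on $\ell_0$, which is impossible. So $\sigma$ is a general member of a covering family. Since $H.\sigma=\sigma^2+3$, we get $\sigma^2=-1$ and $H.\sigma=2$.

Contracting one component of each singular fiber of $X_L$ gives a Hirzebruch surface, whose parity changes when one choice is changed. The $2^{d-1}$ odd choices give distinct classes $\sigma$ on $X_L$ with $\sigma.\ell_0=1$ and $\sigma^2=K_{X_L}.\sigma=-1$. Each is effective, so it is the sum of a section $\sigma'$ and an effective vertical divisor $V$. By adjunction, $\sigma'^2=-1+K_{X_L}.V$, and so $V=0$. Thus $X_L$ has $2^{d-1}$ sections of self-intersection $-1$.

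These sections are numerically equivalent on $X$. By Proposition~\ref{cartan}(3), they belong to one family, with null divisor $\Dd$. Let $\ell_0$ be the fiber over a general point of $L$. The conormal direction of $L$ defines a general minimal section over $\ell_0$. It meets $\Dd$ over each of the $2^{d-1}$ points $\sigma\cap\ell_0$. So $\Dd.\ell_0\ge4$, contrary to Proposition~\ref{cartan}(2).
\end{proof}

\subsection{Empty discriminant}

A smooth conic bundle over $\PP^2$ has the form $X=\PP(E)$, where $E$ has rank $2$ and $c_1\in\{0,-1\}$. Put $n=c_2(E)$ and $\eta=\Oo_{\PP(E)}(1)$. Then
\[
H=2\eta+(3-c_1)h,\qquad H^3=54+2c_1^2-8n.
\]
In particular, $H^3\ge34$ if and only if $n\le2$.

\begin{Theorem}\label{bundle}
Assume that $H$ is nef. Then $T_X$ is big if and only if $n\le2$ or $X$ is as in (b) or (c) of the Main Theorem.
\end{Theorem}

We start with some reductions. As $H$ is nef, every quotient line bundle of $E$ on a line has degree at least $c_1-1$. Suppose that $E$ is not stable. Then some $E(-a)$ with $a\ge0$ has a section with finite zero scheme of length at least $n$. No line meets this scheme in length $2$ or more, so $n\le1$. If $E$ is not semistable, then $T_X$ is big by \cite[Remark~2.4]{KKL}. Otherwise $X$ is $\PP^2\times\PP^1$ or the blow-up of $Q$ along a line, and $T_X$ is big again.

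So we assume that $E$ is stable. By the Grauert--M\"ulich theorem \cite{OSS}, $E|_L\cong\Oo\oplus\Oo(c_1)$ for a general line. On the other lines, the \emph{jumping lines}, $E|_L\cong\Oo(1)\oplus\Oo(c_1-1)$. Let $\mathbb F\subset\PP^2\times\check\PP^2$ be the flag variety, with projections $p$ and $q$, and let $h'$ be the hyperplane class of $\check\PP^2$. Since $\Dd_0$ is effective and $-K_{X/S}$ is $\pi$-ample,
\begin{equation}\label{crit}
T_X\text{ is big if }m\zeta-bh\text{ is effective for some }m,b>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{bundle} for $c_1=-1$]
Here $1\le n\le7$. The negative sections $\ell\subset X_L$ over general lines have degree $2$. They form a covering family, for otherwise they would sweep out the divisor of a section of $E$. Let $\Dd$ be their null divisor. We compute its class.

The sheaf $q_*p^*E$ is reflexive of rank one, so it is $\Oo(-k)$, and $k\ge1$ by stability. This gives a section $s$ of $p^*E(kh')$. Choose a sequence of blow-ups $\Kk\to\check\PP^2$ which principalizes the ideal of the locus where $s$ vanishes on a whole fiber. On $\mathbb F_\Kk=\mathbb F\times_{\check\PP^2}\Kk$ we obtain a section $s'$ of $E\otimes M$, with $M\in\Pic\Kk$ and $M.h'=k$, which is nonzero on every line. It has one simple zero on each jumping line and no other zeros.

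The section $s'$ defines a complete intersection $\Uu\subset X\times\Kk$ of divisors of classes $h+h'$ and $\eta+M$. A fiber of $\Uu\to\Kk$ is either a section of some $X_L$, or the nodal union of a section and a fiber of $\pi$. By adjunction,
\[
\omega_{\Uu/\Kk}=-\eta-3h+h'+M.
\]
The projection $e:\Uu\to X$ has degree $k$. The map $e^*\Omega_X\to\omega_{\Uu/\Kk}$ is surjective outside the nodes, which have codimension $2$. So it defines a prime divisor of class $\zeta+\omega_{\Uu/\Kk}$ on $\PP(e^*T_X)$, and this divisor maps birationally onto $\Dd$. Thus $\Dd\sim k\zeta+e_*\omega_{\Uu/\Kk}$. Using $\eta.\ell=-1$ and $h.\ell=1$, and intersecting on $\ell_0\times\Kk$ and $\ell\times\Kk$, we find
\begin{equation}\label{odd1}
\Dd.\ell_0=1,\qquad \Dd.\ell=M^2-2k-1.
\end{equation}

To find $M^2$, consider the zero scheme $Z\subset\mathbb F_\Kk$ of $s'$. Its class is $nh^2-hM+M^2$, so
\[
Z.h'=n-k,\qquad Z.h=M^2-k,\qquad Z.M=nk-M^2.
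\]
Let $Z_i$ be the normalization of a reduced component of $Z$, viewed as a section of the ruled surface $\mathbb F_\Kk\times_\Kk Z_i$. On this surface, $E$ has the quotient line bundle $N=M-h-Z_i$, so $N^2+N.h+nh^2=0$. Also $(N+2h)^2=0$, since $N+2h$ is trivial on the fibers. Subtracting gives $3N.h=(n-4)h^2$, that is,
\[
3(Z_i.M-Z_i.h)=(n-1)\,Z_i.h'.
\]
Summing with multiplicities gives $3(nk+k-2M^2)=(n-1)(n-k)$. Hence
\begin{equation}\label{odd2}
\Dd.\ell=\tfrac16(n-1)(4k-n)-k-1.
\end{equation}

If $\Dd.\ell\ge0$, then $T_X$ is not big by Proposition~\ref{cartan}(1). If $\Dd.\ell<0$, then \eqref{odd1} and $\Dd_0.\ell=1$ give $2\Dd+\Dd_0\sim(2k+1)\zeta-bh$ with $b>0$. So $T_X$ is big by \eqref{crit}.

We have $k\le n$, since $Z.h'\ge0$. For $n\le3$, \eqref{odd2} therefore gives $\Dd.\ell\le-1$. For $n\ge4$ and $k\ge3$, it gives $6\,\Dd.\ell\ge(n-4)(9-n)\ge0$.

It remains to consider $n\ge4$ and $k\le2$. Put $G=\Sym^2(\Omega_{\PP^2}(1))$, so that $c_1(G)=-3$, $c_2(G)=6$, and $G(2)\cong\Sym^2(T_{\PP^2}(-1))$. The section $s$, multiplied by a linear form if $k=1$, is a map $G\to E$. It is generically surjective, since the curves $\ell$ dominate $X$. Its kernel is a line bundle of degree at least $-2$. As $H^0(G(1))=0$, the kernel is $\Oo(-2)$. So the image has $c_1=-1$ and $c_2=4$, and it has colength $4-n$ in $E$. Hence $n=4$, and $E(2)$ is the quotient of $G(2)$ by a nowhere vanishing section. A section of $G(2)$ is a quadratic form, and it vanishes nowhere exactly when it has no linear factor. Thus $E(2)\cong E_0$.

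Conversely, $E=E_0(-2)$ is stable with $n=4$ and $k\le2$, and $H$ is nef because $E_0$ is globally generated. By \eqref{odd2}, $\Dd.\ell=k-3<0$, so $T_X$ is big.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundle} for $c_1=0$]
Here $n\ge2$. As $H^1(E|_L)=0$ for every line, $q_*p^*E$ is locally free and commutes with base change. The determinant of the evaluation map $\Phi:q^*q_*p^*E\to p^*E$ is the equation $j$ of the curve $J\subset\check\PP^2$ of jumping lines, which has degree $n$ \cite{OSS}. The cokernel of $\Phi$ defines a flat family, over the scheme $J$, of the negative sections $\gamma_L\subset X_L$.

\smallskip
\noindent\underline{Claim.} The curve $J$ is reduced.
\smallskip

Let $B$ be the normalization of the support of a multiple component, and let $\psi:R\to X$ be the ruled surface over $B$ formed by the curves $\gamma_L$. For $L\in B$, every first order deformation of $L$ is tangent to $J$ and so lifts to $\gamma_L$. The normal bundle of $\gamma_L$ is an extension of $\Oo(1)$ by $\Oo(-2)$, and it has two independent sections. So it is $\Oo(1)\oplus\Oo(-2)$, and each nonzero section has exactly one zero.

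Hence there are a section $B'\subset R$ and a line subbundle $N\subset T_R|_{B'}$ annihilated by $d\psi$. Since $\psi$ embeds the fibers, $N\cong T_B$. The induced map
\[
H^1(X,\Omega_X)\to H^1(B',N^\vee)=H^1(B,\Omega_B)
\]
is zero. Now $\psi^*(\eta+h)$ is the pull-back of a line bundle on $B$, and this map sends $c_1(\eta+h)$ to the class of that bundle. So $\psi^*\eta\equiv-\psi^*h$. This contradicts $\eta^2=-nh^2$ and proves the claim.

\smallskip
Through $\Phi$, the trivial connection along the lines gives a meromorphic connection on $p^*E$. Multiplying its horizontal vector field by $j$, we obtain a section $\tau$ of $T_X\otimes\Oo((n+1)h'-2h)$ on $X\times_{\PP^2}\mathbb F$. Near a point of a jumping line we can write $\Phi=\left(\begin{smallmatrix}1&z\\0&j\end{smallmatrix}\right)$, where $z$ is a coordinate along the lines. In the corresponding fiber coordinate $w$, we have $\tau=j\partial_z-w^2\partial_w$. So $\tau$ vanishes exactly at the pairs $(x,L)$ with $L\in J$ and $x\in\gamma_L$.

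Pairing $\tau$ with a covector at $x$ gives a binary form of degree $n+1$ on the pencil of lines through $\pi(x)$. Its discriminant is a section on $\PP(T_X)$ of
\[
2n(\zeta-2h)+n(n+1)h=2n\zeta+n(n-3)h.
\]
By Bertini's theorem, it vanishes identically over $x$ only if these binary forms have a common multiple root $L$. They include all products of $j$ with linear forms. So in that case $x\in\gamma_L$, and the pencil is not transversal to $J$ at $L$. By the claim, such points $x$ form a set of dimension at most one. Thus the discriminant is nonzero, and each of its components dominates $X$.

For general $x$, $\tau$ maps the pencil birationally and immersively onto a plane curve of degree $n+1$. Indeed, projection from the vertical direction inverts this map, and $j$ has simple roots on the pencil. The image is the variety of tangent directions of the sections $\ell\subset X_L$ with $\ell^2=0$, which form a covering family of degree $3$. So the discriminant is a positive multiple of their total dual VMRT $\Dd$.

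If $n=2$, then $T_X$ is big by \eqref{crit}. If $n\ge3$, then $\Dd.\ell\ge0$, and $T_X$ is not big.
\end{proof}

\section{Del Pezzo Fibrations}

\begin{Theorem}\label{dP}
Let $f:X\to C$ be a del Pezzo fibration with $\rho(X)=2$. If $H$ is nef and $T_X$ is big, then $C=\PP^1$, and $f$ is a $\PP^2$-bundle or a quadric fibration with two singular fibers. In particular, $H^3=54$ or $40$.
\end{Theorem}

Let $F$ be a general fiber and $d=K_F^2$. We assume throughout this section that $H$ is nef and $T_X$ is big.

If $g(C)>0$, then $f$ is the Albanese fibration. As $H$ is nef, $C$ is elliptic and $X$ is a quotient of $\CC\times F$ by a diagonal action of $\pi_1(C)$; see \cite{Cao} and \cite[Theorem~A]{Wan}. So $f_*\Sym^mT_X$ is flat with abelian monodromy. It is an iterated extension of line bundles of degree $0$, and hence $H^0(\Sym^mT_X(-F))=0$, a contradiction. Thus $C=\PP^1$.

By \cite[Proposition~2.8]{KKL}, $d\ge5$. By \cite{Mor}, $d\neq7$, and $f$ is a $\PP^2$-bundle if $d=9$ and a quadric fibration if $d=8$.

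\subsection{Degree 8}

Let $2r$ be the number of singular fibers, so that $H^3=48-8r$. Near a singular fiber, $X$ is given by $q(x_1,x_2,x_3)=tw^2$, where $q$ is nondegenerate and $t$ is a coordinate on $\PP^1$. The rulings of the fibers are parametrized by a double cover $B\to\PP^1$, locally $t=\tau^2$. It is connected since $\rho(X)=2$, so $g(B)=r-1$. We suppose that $r\ge2$ and derive a contradiction.

The substitution $w'=\tau w$ transforms $X\times_{\PP^1}B$ into a smooth quadric bundle $W\to B$. We have $W=R\times_BR'$ for two ruled surfaces exchanged by the covering involution. A section of $R$ with self-intersection $\nu$, together with its conjugate, defines a section $\sigma$ of $f$. This section avoids the vertices of the singular fibers. Away from the vertices, the Jacobian of the substitution vanishes simply along $\tau=0$. Therefore
\[
2\nu=2(H.\sigma-2)+2r\ge0.
\]
So $R$ and $R'$ come from semistable bundles. The direct image of $\Sym^jT_{W/B}$ on $B$ is then semistable of degree $0$. As $g(B)\ge1$,
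\begin{equation}\label{van}
H^0(W,\Sym^jT_{W/B}\otimes T_B^{\otimes k}(-F))=0\qquad\text{for all }j,k\ge0.
\end{equation}

Take a nonzero section $s$ of $\Sym^mT_X(-F)$. Let $j$ be its order of vanishing along the covectors proportional to $dt$, and put $k=m-j$. Its leading term is a nonzero rational section of the bundle in \eqref{van}, regular outside the fibers over the branch points. We show that it is regular along these fibers too.

In the chart $w=1$, the $x_i$ are coordinates on $X$ and $t=q(x)$. The locus of covectors proportional to $dq$ is invariant under scaling of $x$. So every component of $s$ which is homogeneous in $x$ vanishes to order $j$ along this locus, and therefore has degree at least $j$ in $x$. On $W$ we have $x=\tau u$ with $q(u)=1$. Each $\tau\,\partial/\partial x_i$ is a regular combination of $\tau\partial_\tau$ and vertical vector fields. Thus $\tau^{m-j}s=\tau^ks$ is a polynomial in these fields with regular coefficients. So the coefficient of $\partial_\tau^k$ in $s$ is regular. This contradicts \eqref{van}, and hence $r=1$.

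\subsection{Degrees 5 and 6}

Here $\Pic X=\ZZ H\oplus\ZZ F$, and all fibers are irreducible and reduced \cite{Mor}. So
\begin{equation}\label{mult}
\text{a surface dominating $\PP^1$ meets $F$ in a curve whose degree is a positive multiple of $d$.}
\end{equation}
We call vertical rational curves of degree $1$ and $2$ lines and conics. Let $\Sigma$ be the closure of the union of the lines in smooth fibers.

\smallskip
\noindent\underline{Step 1. Families of sections.} No section lies in $\Sigma$. Otherwise the one or two lines through each of its general points would sweep out a surface violating \eqref{mult}. A smooth point of a fiber lies on finitely many lines, by the Hodge index theorem. So every section meets only finitely many lines.

No surface contains a two-dimensional family of sections $\sigma$ of degree at most $3$. Indeed, on a resolution of such a surface, $\sigma^2\ge1$ and $h^0(\sigma)\ge3$. Since $\sigma.F=1$, the class $\sigma-F$ is effective there. As $H$ is nef, the surface meets $F$ in degree at most $3$, contrary to \eqref{mult}.

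A rational curve of degree $e$ deforms in dimension at least $e$. It follows that a section of degree $2$ or $3$ belongs to a covering family, and that this family gives a null divisor by Lemma~\ref{divisor}. It also follows that sections of degree $0$ or $1$ move in dimension at most one.

\smallskip
\noindent\underline{Step 2. The conics.} The surface $F$ has $k$ pencils of conics $c_i$. For $d=5$ we have $k=5$ and $\sum c_i=-2K_F$. For $d=6$ we have $k=3$ and $\sum c_i=-K_F$. By Proposition~\ref{cartan}(3), these conics form one family on $X$. Its null divisor $\Dd$ restricts over $F$ to $\sum(\zeta+K_F+2c_i)=k\zeta+K_F$. So
\[
\Dd\sim k\zeta-H+\beta F
\]
for some $\beta\in\ZZ$. A conic is numerically twice a line. By Step 1 and Proposition~\ref{cartan}(2),
\begin{equation}\label{upper}
\beta\le e+1\quad\text{if there is a section of degree }e\in\{2,3\}.
\end{equation}

Now let $\sigma$ be any section, of degree $e$, with normal bundle $N=\Oo(a)\oplus\Oo(b)$, where $a\ge b$ and $a+b=e-2$. The equation of $\Dd$ restricts to a nonzero section of $\Sym^kN\otimes\Oo(\beta-e)$. This binary form has no linear factor. Such a factor would single out one conic in each general fiber, contrary to \eqref{mult}. Hence $kb+\beta-e\ge0$, and the inequality is strict if $a=b$. We obtain
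\begin{equation}\label{lower}
\beta\ge4\ \text{ if }e\le1,\qquad \beta\ge6\ \text{ if $e=0$ and $\sigma$ moves}.
\end{equation}

\smallskip
\noindent\underline{Step 3. Smoothing.} Sections exist \cite[IV.6]{Kol}. Let $\sigma$ be one of minimal degree $e\ge0$. Its deformations form a proper family of sections. If $\sigma$ moves, then the locus which they sweep out meets $\Sigma$, since $\Sigma|_F$ is ample. By Step 1, $\Sigma.\sigma>0$, and so $\sigma$ meets a line.

We attach vertical curves to $\sigma$, and use that a stable map of genus $0$ deforms in dimension at least its degree.

\begin{itemize}
\item If $e=0$ and $\sigma$ does not move, attach a conic in a general fiber. If $e=1$, attach a line. The resulting curve has degree $2$, and its reducible deformations have dimension at most $1$. So there is a section of degree $2$, and \eqref{upper} contradicts \eqref{lower}.

\item If $e=0$ and $\sigma$ moves, attach a line, and a conic in a general fiber. The resulting curve has degree $3$. The deformations which preserve the node on the conic have dimension at most $2$, whether or not the other node is smoothed. So there is a section of degree $2$ or $3$. Again \eqref{upper} contradicts \eqref{lower}.

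\item If $e\ge2$, then only finitely many deformations of $\sigma$ pass through any point, by properness and the rigidity lemma. So $e=2$ and the family has dimension $2$. Attach a line. The reducible deformations have dimension at most $2$, so there is a section of degree $3$. We now have three null divisors, contrary to Proposition~\ref{cartan}(3).
\end{itemize}
Thus $d\ne5,6$, and Theorem~\ref{dP} is proved. \qed

\section{Contractions to Singular Points and Proof of the Main Theorem}

In this section, $\rho(X)=2$ and $H$ is nef. By \cite{Mor}, the remaining extremal contractions $X\to Z$ send a divisor $D$ to a singular point. Either $D$ is a quadric with normal bundle $\Oo(-1)$ and $Z$ is factorial with a terminal hypersurface singularity, or $D$ is a plane with normal bundle $\Oo(-2)$. We call these contractions \emph{singular}. A line in $D$ has degree $1$, and
\[
H.D^2=-2,\qquad \delta:=H^2.D=\begin{cases}2&\text{if $D$ is a quadric,}\\ 1&\text{if $D$ is a plane.}\end{cases}
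\]

If $H$ is big, we write $\psi:X\to Y$ for the anticanonical model. Note that $H^3$ is even.

\subsection{The anticanonical model}

\begin{Lem}\label{crepant}
Assume that $H$ is big and that $\psi$ contracts a divisor $D'$. If $X$ has a singular contraction, then $\psi(D')$ is a curve and $H^3\le2\delta$. If $X$ is a del Pezzo fibration of degree $d\le8$, or a conic bundle with non-empty discriminant, then $H^3\le32$.
\end{Lem}

\begin{proof}
Suppose first that $\psi(D')$ is a curve. Since $D'$ is irreducible, $Y$ has transversal type $A_1$ or $A_2$ along this curve. So a general fiber $\gamma$ of $D'$ has $D'.\gamma=-2$. For any divisor $L$, the class $2L+(L.\gamma)D'$ is trivial on $\gamma$, and so
\[
2L+(L.\gamma)D'\equiv\frac{2H^2.L}{H^3}\,H.
\]
Hence $H^3$ divides $2(H^2.L)(H.\lambda)$ for every curve $\lambda$. Take $L=D$, $F$, or $h$, for which $H^2.L=\delta$, $d$, or $12-\deg\Delta$. Take $\lambda$ of degree $1$, or of degree $2$ if $d=8$. This gives the bounds.

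Suppose now that $\psi(D')$ is a point. A fiber $F$, or the divisor $D$, would meet $D'$ in a curve of degree $0$, which is impossible. Here we use that $D$ is negative on one extremal ray and hence positive on the other. For a conic bundle, the form $(L,L')\mapsto H.L.L'$ is degenerate. So $2H^3=(12-\deg\Delta)^2$. Then $\deg\Delta$ is even and between $4$ and $10$, and $H^3\le32$.
\end{proof}

We use that a Fano threefold with terminal Gorenstein singularities has a smoothing \cite{Nam}, and that the smoothing has the same degree and Picard number \cite{JR2}.

\begin{Lem}\label{small}
If $H^3\ge34$ and $\psi$ is a nontrivial small contraction, then $T_X$ is big.
\end{Lem}

\begin{proof}
A smoothing $Y_t$ of $Y$ is $\PP^3$, $Q$, or $V_5$. So $\Sym^mT_{Y_t}(K_{Y_t})$ has a nonzero section for some $m$ independent of $t$. Extend the corresponding relative bundle reflexively to the total space, and take a section, over a neighborhood of $t=0$, which is not divisible by $t$. Its restriction to the smooth locus of $Y$ is nonzero. As $\psi$ is small, it extends to a section of $\Sym^mT_X(-H)$.
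\end{proof}

\subsection{Singular contractions}

\begin{Lem}\label{low}
If $X$ has a singular contraction and $H^3\le2\delta$, then $T_X$ is not big.
\end{Lem}

\begin{proof}
Suppose that $T_X$ is big. Then $Z$ is Fano and $X$ is rationally connected.

\smallskip
\noindent\underline{Case $H^3=0$.} Since $H^2.D>0$, Kawamata--Viehweg vanishing gives $H^2(X,H)=0$. So $h^0(H)\ge\chi(H)=3$. The class $H$ is primitive and spans an extremal ray of the pseudoeffective cone. Hence all members of $|H|$ are prime, and $|H|$ maps $X$ onto a surface. A component $C$ of a general fiber has $H.C=0$, so it avoids the base locus. Thus $C$ is an elliptic curve with trivial normal bundle. For $A$ ample, $\Sym^mT_X(-A)$ has no nonzero section on $C$, a contradiction.

\smallskip
\noindent\underline{Case $H^3=2$.} In the basis $H,D$, the form $H.L.L'$ has determinant $-5$ or $-8$. So it has no nonzero rational isotropic vector. If $|H|$ had base points, it would map $X$ onto a quadric surface \cite[Theorem~1.1]{JR}. A ruling would give a movable divisor $G$ with $H^2.G=1$, and then $H.G^2=0$ by the Hodge index theorem. So $|H|$ is free. It defines $\varphi:X\to Y\to\PP^3$, where $Y\to\PP^3$ is a double cover branched along a sextic $S$.

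If $Y$ is terminal, then $S$ has isolated singularities and is not a cone. In this case put $\Lambda=S$. Otherwise $\psi$ contracts a divisor $D'$, and $S$ has multiplicity $2$ along the curve $\Lambda=\varphi(D')$. This curve is not a line, for otherwise $H.D'^2=-2$ and $H+D'$ would be isotropic. In both cases the dual variety of $\Lambda$ is a surface.

Let $P$ be a general tangent plane of $\Lambda$, with point of contact $y$, and let $L\subset P$ be a general line through $y$. Then $L$ meets $S$ doubly at $y$ and transversally at four other points. So the normalization $C$ of the curve dominating $L$ is elliptic and immersed in $X$, and it has two points over $y$. At each of them, the image of $d\varphi$ has dimension at most $2$ and contains $T_yL+T_y\Lambda=T_yP$. The differential of the equation of $\varphi^*P$ is therefore a conormal section of $\Omega_X(H)|_C$ which vanishes at both points. As $H.C=2$, it defines a null curve. These elliptic null curves sweep out a divisor, since $P$ moves in a surface. This contradicts Proposition~\ref{cartan}(1).

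\smallskip
\noindent\underline{Case $H^3=4$.} Here $D$ is a quadric and $(-K_Z)^3=6$. So $K_Z$ generates the class group of $Z$, and all members of $|-K_Z|$ are prime. The image of $Z$ in $\PP^5$ is thus not a variety of minimal degree. By \cite[Theorem~1.1 and Section~2]{JR}, $|-K_Z|$ defines a birational morphism.

A smoothing of $Z$ is covered by conics \cite{IP}, and so is $Z$. Since $H=-K_Z-D$, we obtain a covering family $\Kk$ of degree $2$ on $X$ whose general member $\ell$ is disjoint from $D$. The curve $\ell$ is smooth, because it maps birationally onto a conic in $\PP^5$. Every divisor has even degree on $\ell$, so the null divisor $\Dd$ of $\Kk$ has $\Dd.\ell=-2$. By Lemma~\ref{contact}(2), $\Dd$ is smooth along a general minimal section.

We now argue as in the theory of webs of curves \cite{Hwa,HL}. Let $e:\Uu\to X$ be the evaluation map. Let $\ell'$ be another member through a general point $x\in\ell$, given by a local sheet of $e$. Its normal direction in the trivial bundle $N_{\ell|X}$ is independent of $x$. Otherwise a general minimal section over $\ell$ would meet a second branch of $\Dd$. So the plane field spanned by the two sheets is pulled back from a local line field on $\Kk$, and it is integrable.

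The leaf through $x$ is swept out by members meeting $\ell'$, so it lies in an algebraic surface. The members close to $\ell$ are pairwise disjoint, because $\ell$ is smooth with trivial normal bundle. The same is true of $\ell'$. So $\ell$ and $\ell'$ are fibers of two rulings on a resolution of this surface. The second ruling continues the sheet of $\ell'$ along $\ell$ in a single-valued way. Thus $e$ has trivial monodromy along $\ell$.

Every prime divisor other than $D$ meets a general $\ell$ transversally at general points. Hence the finite cover of $X$ defined by $e$ is \'etale over $X\setminus D$. This space is simply connected, since $Z$ and the link of its singular point are. So $e$ is birational, and $\ell$ is a fiber of an almost holomorphic map $X\dashrightarrow\Kk$. The preimage of a general curve in $\Kk$ is then a divisor, other than $D$, which is disjoint from a general $\ell$. This contradicts $\rho(Z)=1$.
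\end{proof}

\begin{Prop}\label{sing}
If $X$ has a singular contraction and $T_X$ is big, then $H^3\ge34$.
\end{Prop}

\begin{proof}
By Lemma~\ref{low}, $H^3>2\delta$. By \cite{KKL} and Lemma~\ref{crepant}, we may assume that $\psi$ is a nontrivial small contraction. Its flop $X^+$ is a smooth weak Fano threefold \cite{Kol2} with big tangent bundle. The identification $\Pic X=\Pic X^+$ preserves the form $H.L.L'$.

Suppose that the extremal contraction of $X^+$ is singular too, with exceptional divisor $D^+$. Then $D^+\not\equiv D$, as these classes have opposite signs on the flopped curves. If $D$ is a quadric, then $H^2.L$ is even for every divisor $L$. Indeed, $\Pic X$ is generated by $D$ and the generator $A$ of $\Pic Z$, and $H^2.A$ is a multiple of $H.A^2$, which is even by Riemann--Roch. The same holds if $D^+$ is a quadric. So $D$ and $D^+$ are both quadrics or both planes. Their components orthogonal to $H$ are then opposite, and
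\[
D+D^+\equiv\frac{2\delta}{H^3}\,H.
\]
Intersecting with a line in $D$ gives $H^3\le2\delta$, a contradiction.

So Sections 3--5 apply to $X^+$. Either $H^3\ge34$, or $X^+$ is one of (a), (b), (c). In those three cases $H$ is divisible by $2$, which is impossible because $D$ contains a curve of degree $1$.
\end{proof}

\subsection{Proof of the Main Theorem}

Assume that $T_X$ is big. Then $X$ is uniruled, so it has an extremal contraction. By \cite{Mor}, this is a blow-up of a smooth threefold, a conic bundle, a del Pezzo fibration, or a singular contraction. These cases are settled by Theorem~\ref{blow} with Remark~\ref{blowdeg}, by Lemma~\ref{base} with Theorems~\ref{conic} and~\ref{bundle}, by Theorem~\ref{dP}, and by Proposition~\ref{sing}. In each case, $H^3\ge34$ or $X$ is one of (a), (b), (c).

Conversely, $T_X$ is big in cases (a), (b), (c) by Theorems~\ref{blow} and~\ref{bundle}. Assume that $H^3\ge34$. If $X$ is Fano, we apply \cite{KKL}, and if $\psi$ is a nontrivial small contraction, we apply Lemma~\ref{small}. Otherwise, Lemma~\ref{crepant} shows that $X$ is a blow-up of a smooth threefold, a $\PP^1$-bundle over $\PP^2$, or a $\PP^2$-bundle over $\PP^1$. In the first case $T_X$ is big by Remark~\ref{blowdeg} and Theorem~\ref{blow}, and in the second by Theorem~\ref{bundle}. In the third, $X$ is toric, and $T_X$ is big by \cite[Corollary~1.3]{Hsi}. \qed

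\begin{Rmk}\label{sharp}
Both implications fail if $-K_X$ is not assumed nef. Unstable bundles on $\PP^2$ with $c_1=-1$ and $c_2$ large give threefolds with big tangent bundle and arbitrarily negative degree $56-8c_2$. The blow-up of $\PP^3$ along a smooth complete intersection of two surfaces of degree $a\ge2$ has degree $2a^3-12a^2+64$, which is unbounded. Its tangent bundle is not big by Theorem~\ref{blow}.
\end{Rmk}

\begin{thebibliography}{KKL24}

\bibitem[Ara06]{Ara} C. Araujo, \textit{Rational curves of minimal degree and characterizations of projective spaces}, Math. Ann. \textbf{335} (2006), 937--951.

\bibitem[Bou04]{Bou} S. Boucksom, \textit{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 45--76.

\bibitem[Cao19]{Cao} J. Cao, \textit{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 1137--1154.

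\bibitem[FN89]{FN} M. Furushima, N. Nakayama, \textit{The family of lines on the Fano threefold $V_5$}, Nagoya Math. J. \textbf{116} (1989), 111--122.

\bibitem[HL23]{HL} A. H\"oring, J. Liu, \textit{Fano manifolds with big tangent bundle: a characterisation of $V_5$}, Collect. Math. \textbf{74} (2023), 639--686.

\bibitem[HLS22]{HLS} A. H\"oring, J. Liu, F. Shao, \textit{Examples of Fano manifolds with non-pseudoeffective tangent bundle}, J. Lond. Math. Soc. \textbf{106} (2022), 27--59.

\bibitem[Hsi15]{Hsi} J.-C. Hsiao, \textit{A remark on bigness of the tangent bundle of a smooth projective variety and $D$-simplicity of its section rings}, J. Algebra Appl. \textbf{14} (2015), 1550098.

\bibitem[Hwa17]{Hwa} J.-M. Hwang, \textit{Geometry of webs of algebraic curves}, Duke Math. J. \textbf{166} (2017), 495--536.

\bibitem[IP99]{IP} V. A. Iskovskikh, Yu. G. Prokhorov, Fano varieties, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

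\bibitem[JP08]{JP} P. Jahnke, T. Peternell, \textit{Almost del Pezzo manifolds}, Adv. Geom. \textbf{8} (2008), 387--411.

\bibitem[JPR]{JPR} P. Jahnke, T. Peternell, I. Radloff, \textit{Threefolds with big and nef anticanonical bundles I}, Math. Ann. \textbf{333} (2005), 569--631; \textit{II}, Cent. Eur. J. Math. \textbf{9} (2011), 449--488.

\bibitem[JR06]{JR} P. Jahnke, I. Radloff, \textit{Gorenstein Fano threefolds with base points in the anticanonical system}, Compos. Math. \textbf{142} (2006), 422--432.

\bibitem[JR11]{JR2} P. Jahnke, I. Radloff, \textit{Terminal Fano threefolds and their smoothings}, Math. Z. \textbf{269} (2011), 1129--1136.

\bibitem[Kaj86]{Kaj} H. Kaji, \textit{On the tangentially degenerate curves}, J. London Math. Soc. \textbf{33} (1986), 430--440.

\bibitem[KK26]{KK} H. Kim, J.-S. Kim, \textit{Bigness of tangent bundles of blow-ups of ruled surfaces}, arXiv:2607.03382.

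\bibitem[KKL22]{KKL} H. Kim, J.-S. Kim, Y. Lee, \textit{Bigness of the tangent bundle of a Fano threefold with Picard number two}, Nagoya Math. J.; arXiv:2201.06351.

\bibitem[KKL24]{KKL2} H. Kim, J.-S. Kim, Y. Lee, \textit{Positivity of the tangent bundle of rational surfaces with nef anticanonical divisor}, arXiv:2408.14411.

\bibitem[Kim23]{Kim} J.-S. Kim, \textit{Bigness of the tangent bundles of projective bundles over curves}, C. R. Math. \textbf{361} (2023), 1115--1122.

\bibitem[Kol89]{Kol2} J. Koll\'ar, \textit{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem[Kol96]{Kol} J. Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.

\bibitem[Miy87]{Miy} Y. Miyaoka, \textit{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 245--268.

\bibitem[Mor82]{Mor} S. Mori, \textit{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

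\bibitem[Nam97]{Nam} Y. Namikawa, \textit{Smoothing Fano 3-folds}, J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem[OSS80]{OSS} C. Okonek, M. Schneider, H. Spindler, Vector bundles on complex projective spaces, Birkh\"auser, 1980.

\bibitem[Pro18]{Pro} Yu. G. Prokhorov, \textit{The rationality problem for conic bundles}, Russian Math. Surveys \textbf{73} (2018), 375--456.

\bibitem[Wan22]{Wan} J. Wang, \textit{Structure of projective varieties with nef anticanonical divisors: the case of log terminal singularities}, Math. Ann. \textbf{384} (2022), 47--100.

\bibitem[Wie03]{Wie} J. Wierzba, \textit{Contractions of symplectic varieties}, J. Algebraic Geom. \textbf{12} (2003), 507--534.

\end{thebibliography}
\end{document}
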